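\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vac}{\xi_{\varnothing}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{re}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Sharp hyper-reflexivity constants\\ for free semigroup algebras}
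\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the dichotomy for free semigroup algebras on $n\geq2$
generators is detected by the hyper-reflexivity constant. If the algebra
is a von Neumann algebra, then the constant is at most $2$, and if it has
a wandering vector, then the constant is at least $3$. Both bounds are
sharp. Every type L algebra, and in particular the non-commutative
analytic Toeplitz algebra, has constant exactly $3$.

The best constant valid for all free semigroup algebras lies between
$3.2364$ and $3.2368$. For multiplicity-free row isometries it is exactly
$1+\sqrt5$. A single isometry has constant at most $3$.
\end{abstract}

\subjclass[2020]{Primary 47L80; Secondary 47L55, 47A15}

\maketitle

\section{Introduction}

Let $S_1,\dots,S_n$ be isometries on a Hilbert space $\cH$ whose ranges
are mutually orthogonal. The unital weak-operator-closed algebra $\cS$
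that they generate is called a \emph{free semigroup algebra}. These
algebras were introduced by Davidson and Pitts \cite{DP}. The basic
example is the non-commutative analytic Toeplitz algebra $\cL_n$, and
$\cS$ is of \emph{type L} when it is isomorphic to $\cL_n$. At the other
extreme, Read \cite{Read} showed that $\cS$ can be all of $\cB(\cH)$.

Kennedy \cite{K11} proved that a free semigroup algebra which is not a von
Neumann algebra has a wandering vector, and deduced that free semigroup
algebras are reflexive. The quantitative content of reflexivity is measured
by the \emph{hyper-reflexivity constant} $\kappa(\cS)$, which goes back to
Arveson \cite{Arv}. This is the least $C$ such that
\[
\dist(T,\cS)\leq C\sup\{\|Q^\perp TQ\|:Q\in\operatorname{Lat}\cS\},
\qquad T\in\cB(\cH).
\]

For $n\geq2$, the estimate $\kappa(\cL_n)\leq51$ of \cite{DP} was reduced
to $3$ by Bercovici \cite{Ber}, and the bound $3$ was extended to all type
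L algebras in \cite{K11}. Using the structure theory of \cite{K13}, Fuller
and Kennedy \cite{FK} then showed that every free semigroup algebra is
hyper-reflexive. For $n\geq2$ they obtain the bound $6$, which they remark
can be lowered to $\sqrt{26}$, and the bound $4$ in the self-adjoint case.
For $n=1$ their bound is $95$. For the unilateral shift, Davidson's bound
of $19$ \cite{D87} was lowered to $13$ by Kli\'s and Ptak \cite{KP}. To our
knowledge these are the best estimates available, and none was known to be
sharp.

Our aim is to find the true size of these constants. For each $n\geq2$ we
prove the following.
\begin{enumerate}
\item If $\cS$ is of type L, then $\kappa(\cS)=3$
(Corollary \ref{cor:typeL}).
\item If $\cS$ is a von Neumann algebra, then $\kappa(\cS)\leq2$, and $2$
cannot be lowered (Theorems \ref{thm:upper} and \ref{thm:two}).
\item If $\cS$ is not a von Neumann algebra, then
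$3\leq\kappa(\cS)<3.2368$, and there is an example with
$\kappa(\cS)>3.2364$ (Theorems \ref{thm:upper}, \ref{thm:three} and
\ref{thm:mult2}).
\item If the von Neumann algebra generated by $\cS$ has abelian commutant,
then $\kappa(\cS)\leq1+\sqrt5=3.23606\ldots$, and equality can occur
(Theorems \ref{thm:upper} and \ref{thm:golden}).
\end{enumerate}
For $n=1$ we prove that $\kappa(\cS)\leq3$ (Theorem \ref{thm:single}).
Thus the estimates of Bercovici and Kennedy are optimal, and neither $3$
nor $1+\sqrt5$ is a bound for all free semigroup algebras. We do not
determine the exact universal constant within the interval in (3), nor the
best constant for $n=1$.

The upper bounds combine Bercovici's use of the factorization property
$\mathcal X_{0,1}$ with averaging over the commutant, in the tradition of
Christensen \cite{Chr} and Rosenoer \cite{Ros}. The gain over \cite{FK}
comes from treating the self-adjoint and analytic parts in a single
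estimate, and from averaging over suitably biased random projections.

The lower bounds draw on two other sources. One is a phenomenon from
quantum information theory: two channels can nearly agree on every input
and still be far apart on an entangled one (see Hayden, Leung, Shor and
Winter \cite{HLSW}). The other is the idea behind Read's example
\cite{Read,D06}, that analytic polynomials can imitate arbitrary matrices
on well chosen vectors. We prove the versions that we need. Together they
produce a state that vanishes on a right ideal of $\cL_n$, although each
vector in its support is almost fixed by a contraction in that ideal.

\section{Preliminaries}

Hilbert spaces are separable and $n$ is finite. The Fock space $\cF_n$ has
an orthonormal basis $\{\xi_w\}$ indexed by the words in the letters
$1,\dots,n$, and $L_i\xi_w=\xi_{iw}$. The unital algebras generated by the
$L_i$ in the weak operator and norm topologies are $\cL_n$ and $\cA_n$.
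Elements of the span of the $L_w$ are called \emph{polynomials}. For any
free semigroup algebra $\cS$, the map $L_i\mapsto S_i$ extends to a
$*$-homomorphism of $C^*(L_1,\dots,L_n)$ \cite{Cuntz}. We use the same
letter for an element of $\cA_n$ and its image in $\cS$.

We write $\cS[x]$ for the closure of $\cS x$. A vector $x$ is
\emph{wandering} if the vectors $S_wx$ are orthonormal, in which case $\cS$
acts on $\cS[x]$ as a copy of $\cL_n$. For $n\geq2$ the subspaces
$\cS[S_{12^j}x]$, $j\geq1$, are then mutually orthogonal. Hence $\cS[x]$
contains invariant subspaces carrying any finite ampliation of $\cL_n$.

Let $x\otimes y$ be the functional $T\mapsto(Tx,y)$, and let $[x\otimes y]$
be its restriction to $\cS$. Put $d_\cS(T)=\dist(T,\cS)$ and
\[
r_\cS(T)=\sup_{\|x\|=1}\dist(Tx,\cS[x])
=\sup\{|(Tx,y)|:\|x\|,\|y\|\leq1,\ [x\otimes y]=0\}.
\]
Then $\kappa(\cS)$ is the least $C$ with $d_\cS\leq Cr_\cS$. Since $\cS$ is
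weak-operator closed, the Hahn--Banach theorem gives
$d_\cS(T)=\sup|\varphi(T)|$, the supremum being over the finite sums
\begin{equation}\label{eq:phi}
\varphi=\sum_i x_i\otimes y_i,\qquad \varphi|_\cS=0,\qquad
\sum_i\|x_i\|\|y_i\|\leq1.
\end{equation}

The algebra $\cS$ has \emph{property $\mathcal X_{0,1}$} if, for each
weak*-continuous functional $\psi$ on $\cS$, all vectors $h_1,\dots,h_q$
and each $\epsilon>0$, there are vectors $u,v$ of norm at most
$\|\psi\|^{1/2}$ such that $\psi-[u\otimes v]$, $[u\otimes h_j]$ and
$[h_j\otimes v]$ all have norm less than $\epsilon$.

The next theorem collects the structure theory that we use.

\begin{thm}\label{thm:known}
Let $\cS$ be a free semigroup algebra on $n\geq2$ generators, and let $\cW$
be the von Neumann algebra it generates.
\begin{enumerate}
\item There is a projection $P\in\cS$ such that $P^\perp\cH$ is invariant
and $\cS=\cW P+\cS P^\perp$. If $\cS$ is self-adjoint then $P=I$.
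Otherwise $P\neq I$, and the restriction of $\cS$ to $P^\perp\cH$ is of
type L.
\item If $\cS$ is of type L, then restriction to a non-zero invariant
subspace is an isometric weak* homeomorphism onto a type L free semigroup
algebra.
\item If $\cS$ is of type L, then it has a wandering vector and property
$\mathcal X_{0,1}$, and $\kappa(\cS)\leq3$.
\item The commutant $\cW'$ is generated by an increasing sequence of
finite-dimensional unital $*$-subalgebras.
\end{enumerate}
\end{thm}

Part (1) is the structure theorem of \cite{DKP}, where it is also shown
that the canonical isomorphism of a type L algebra with $\cL_n$ is an
isometric weak* homeomorphism. Part (2) follows from this and
\cite[Theorem 4.16]{K13}, because absolute continuity passes to invariant
subspaces. Part (3) is proved in \cite{K11}. For (4), the C*-algebra
generated by the $S_i$ is nuclear \cite{Cuntz}, so $\cW$ and $\cW'$ are
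injective, and Connes' theorem applies \cite[Chapter XVI]{Tak}.

\section{Upper Bounds}

In this section $n\geq2$, and $\cS$, $\cW$ and $P$ are as in Theorem
\ref{thm:known}. Note that $P$ commutes with $\cW'$.

Let $Q\in\cW'$ be a projection, and suppose that the invariant subspace
$\cN=Q^\perp P^\perp\cH$ is non-zero. Let $\psi$ be a weak*-continuous
functional on $\cS$ with $\psi(A)=\psi(AP^\perp)$, let
$h_1,\dots,h_q\in\cH$, and let $\epsilon>0$. Applying parts (2) and (3) of
Theorem \ref{thm:known} on $\cN$, with the vectors $Q^\perp P^\perp h_j$,
we find $u,v\in\cN$ of norm at most $\|\psi\|^{1/2}$ such that
\begin{equation}\label{eq:X}
\|\psi-[u\otimes v]\|<\epsilon,\qquad\|[u\otimes h_j]\|<\epsilon,\qquad
\|[P^\perp h_j\otimes v]\|<\epsilon .
\end{equation}

\begin{defn}
A pair of vectors $(x,y)$ is \emph{admissible} if there is a projection
$Q\in\cW'$ with $QPx=Px$ and $Qy=0$.
\end{defn}

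For such a pair $[x\otimes y]=[Q^\perp P^\perp x\otimes y]$, so $\cN\neq0$
whenever $[x\otimes y]\neq0$. If $u,v\in\cN$, then $(x+u,y+v)$ is
admissible with the same $Q$, and
\begin{equation}\label{eq:expand}
[(x+u)\otimes(y+v)]=[x\otimes y]+[u\otimes v]+[u\otimes y]
+[P^\perp x\otimes v].
\end{equation}

The next two lemmas adapt Bercovici's argument \cite{Ber} to admissible
pairs.

\begin{lem}\label{lem:correct}
If $(x,y)$ is admissible and $\delta=\|[x\otimes y]\|$, then there are
$x',y'$ with $[x'\otimes y']=0$, $\|x-x'\|\leq2\sqrt\delta$ and
$\|y-y'\|\leq2\sqrt\delta$.
\end{lem}

\begin{proof}
Suppose $\delta>0$ and apply \eqref{eq:X} to $\psi=-[x\otimes y]$. By
\eqref{eq:expand}, we can move $x$ and $y$ by at most $\sqrt\delta$ and
obtain an admissible pair whose functional has norm at most $\delta/4$.
Repeat this step and take the limit.
\end{proof}

\begin{lem}\label{lem:sum}
Let $(x_i,y_i)$ be finitely many admissible pairs with
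$\sum_i[x_i\otimes y_i]=0$. Then for $T\in\cB(\cH)$,
\[
\Big|\sum_i(Tx_i,y_i)\Big|\leq r_\cS(T)\sum_i
\big(\|x_i\|\|y_i\|+2\|[x_i\otimes y_i]\|\big).
\]
\end{lem}

\begin{proof}
We may assume that $\|x_i\|=\|y_i\|$. Write $\psi_i=[x_i\otimes y_i]$, and
let $\cN_i$ be the subspace attached to the $i$-th pair. Fix $\epsilon>0$.
Choose $u_i,v_i\in\cN_i$ successively, applying \eqref{eq:X} to $\psi_i$
and to the vectors $x_i,y_i$ and $u_j,v_j$ for $j<i$. If $\psi_i=0$, take
$u_i=v_i=0$. Evaluating the small functionals at $I$ shows that the inner
products $(u_i,x_i)$ and $(y_i,v_i)$, as well as $(u_i,u_j)$ and
$(v_i,v_j)$ for $i\neq j$, have modulus less than $\epsilon$. Below, $o(1)$
refers to $\epsilon\to0$.

By \eqref{eq:expand}, the admissible pairs $(x_i\pm u_i,y_i\mp v_i)$ give
functionals of norm $o(1)$. Their vectors have squared norm at most
$\|x_i\|^2+\|\psi_i\|+o(1)$. Applying Lemma \ref{lem:correct} and averaging
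over the two signs, we get
\[
|(Tx_i,y_i)-(Tu_i,v_i)|\leq r_\cS(T)(\|x_i\|^2+\|\psi_i\|)+o(1).
\]
For any signs $\lambda_i$, the pair $(\sum\lambda_iu_i,\sum\lambda_iv_i)$
is admissible with $Q=0$. Its functional is $\sum\psi_i+o(1)=o(1)$, and its
vectors have squared norm at most $\sum\|\psi_i\|+o(1)$. Applying Lemma
\ref{lem:correct} and averaging over the signs, we get
\[
\Big|\sum_i(Tu_i,v_i)\Big|\leq r_\cS(T)\sum_i\|\psi_i\|+o(1).
\]
The result follows on adding these estimates.
\end{proof}

We will produce admissible pairs by means of random projections.

\begin{lem}\label{lem:random}
Let $\cB$ be a finite-dimensional unital $*$-subalgebra of $\cB(\cH)$, and
let $\Delta(T)$ be the average of $U^*TU$ over its unitary group. Suppose
that one of the following holds:
\begin{enumerate}
\item $t=1/2$ and $C=2$,
\item $t=5/16$ and $C=16/11+0.0012$,
\item $\cB$ is abelian, $0<t<1$ and $C=1/(1-t)$.
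\end{enumerate}
Then there is a random pair $(Q,c)$ in $\cB$, taking finitely many values,
such that $Q$ is a projection, $c\geq0$, $cQ=0$, and for all
$T\in\cB(\cH)$,
\[
\E Q=tI,\qquad\E c=I,\qquad\E c^2\leq CI,\qquad
\E\,cTQ=t(T-\Delta(T)).
\]
\end{lem}

\begin{proof}
These conditions involve only finitely many scalar moments, so by
Carath\'eodory's theorem any bounded random pair satisfying them can be
replaced by a finitely valued one. We make independent choices in the
simple summands of $\cB$. The last identity for the blocks of $T$ between
different summands then follows from the first two. So we may assume that
$\cB\cong M_k$.

Let $\rho$ be the fractional part of $tk$, and put
$\sigma=\max\{t(1-t),\rho(1-\rho)\}\leq1/4$. A random variable in
$\{0,\dots,k\}$ with mean $tk$ can have any variance between $\rho(1-\rho)$
and $k^2t(1-t)$. Choose a random $s\in\{0,1/k,\dots,1\}$ with mean $t$ and
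variance $\sigma/k^2$. Given $s$, let $Q$ be uniformly distributed among
the projections in $M_k$ of rank $sk$. Put
\[
\delta=\frac1{1-t}-\frac t\sigma\geq0,\qquad
u=1-\frac t\sigma(s-t)=\frac{1-s}{1-t}+\delta(s-t),\qquad
c=\frac{u}{1-s}Q^\perp .
\]
The two expressions for $u$ show that $u\geq0$. In cases (1) and (3) we
have $\delta=0$. In case (2), $\delta>0$ forces $k\geq2$ and forces $s$ to
take only the two values adjacent to $t$, so that $s<1$. Thus $u=0$
whenever $s=1$, and we then interpret $c$ as $0$.

Clearly $\E Q=tI$ and $\E c=I$. Suppose $k\geq2$. For fixed $s$, the map
$X\mapsto\E\,Q^\perp XQ$ on $M_k$ commutes with unitary conjugation,
annihilates $I$, and has trace $k^2s(1-s)$. It is therefore
$k^2s(1-s)/(k^2-1)$ times the projection onto the traceless matrices. Since
$\E(us)=t(1-1/k^2)$, we obtain $\E\,cTQ=t(T-\Delta(T))$. For $k=1$ both
sides of this identity vanish.

Finally, $\E c^2=(1-t)^{-1}I$ if $\delta=0$, and otherwise
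\[
\E c^2=\Big(\frac1{1-t}+\delta^2\,\E\frac{(s-t)^2}{1-s}\Big)I .
\]
It remains to bound the second term in case (2). For $k=1,3,4$ we have
$\delta=0$. For $k=2$ the term equals $(4/33)^2(165/2048)=5/4224<0.0012$.
For $k\geq5$ and $\delta>0$ we have $\delta\leq9/44$,
$\E(s-t)^2\leq1/100$ and $1-s\geq39/80$, so the term is less than $0.0009$.
\end{proof}

\begin{thm}\label{thm:upper}
Let $\cS$ be a free semigroup algebra on $n\geq2$ generators. Then
$\kappa(\cS)<3.2368$. If $\cW'$ is abelian, then
$\kappa(\cS)\leq1+\sqrt5$. If $\cS$ is a von Neumann algebra, then
$\kappa(\cS)\leq2$.
\end{thm}

\begin{proof}
Suppose that $r_\cS(T)\leq1$, and let $\varphi$ be as in \eqref{eq:phi}.
Let $\cB$ be one of the subalgebras of $\cW'$ in Theorem
\ref{thm:known}(4), and take $(Q,c)$ from Lemma \ref{lem:random}. The pairs
\[
x_i'=t^{-1}QPx_i+P^\perp x_i,\qquad y_i'=cy_i
\]
are admissible, and $[x_i'\otimes y_i']=[P^\perp x_i\otimes cy_i]$. Since
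$\cS P^\perp\subseteq\cS$, we have
\[
\sum_i\E[x_i'\otimes y_i']=\sum_i[P^\perp x_i\otimes y_i]=0,\qquad
\sum_i\E(Tx_i',y_i')=\varphi(T)-\varphi(\Delta(T)P).
\]
Because $c$ is positive and commutes with $\cS$,
\[
\E\|[x_i'\otimes y_i']\|\leq\E\,\|c^{1/2}P^\perp x_i\|\|c^{1/2}y_i\|
\leq\|P^\perp x_i\|\|y_i\|.
\]
Apply Lemma \ref{lem:sum} to all the values of the pairs $(x_i',y_i')$,
weighted by their probabilities. With the Cauchy--Schwarz inequality this
gives
\begin{multline}\label{eq:main}
|\varphi(T)-\varphi(\Delta(T)P)|\\
\leq\sum_i\|y_i\|\Big(\sqrt{C/t}\,
\big(\|Px_i\|^2+t\|P^\perp x_i\|^2\big)^{1/2}+2\|P^\perp x_i\|\Big)
\leq\Big(\frac Ct+\frac4{1-t}\Big)^{1/2}.
\end{multline}
As $\cB$ increases, every weak* cluster point of $\Delta(T)$ lies in $\cW$,
and $\varphi$ annihilates $\cW P$. Hence
$\kappa(\cS)^2\leq C/t+4/(1-t)$.

Case (2) of Lemma \ref{lem:random} gives
$\kappa(\cS)^2<10.4766<3.2368^2$. If $\cW'$ is abelian, case (3) with
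$t=1/(1+\sqrt5)$ gives $\kappa(\cS)^2\leq1/t+5/(1-t)=(1+\sqrt5)^2$. If
$P=I$, then the sum in \eqref{eq:main} is at most $\sqrt{C/t}$, which
equals $2$ in case (1).
\end{proof}

\section{A Single Isometry}

Property $\mathcal X_{0,1}$ is not available for a general isometry, and we
replace it with an explicit identity. Let
\[
k(z)=\sum_{j\geq1}2^{-j/2}z^j=\frac z{\sqrt2-z}.
\]
Then $k(0)=0$, $\|k\|_2=1$, and a short computation gives
\begin{equation}\label{eq:k}
(1+\overline k)(1-k)=-2k\quad\text{on the unit circle.}
\end{equation}

Let $\cS$ be generated by one isometry. By the Wold decomposition and the
spectral theorem, we can write $\cH=(\bigoplus_iH^2)\oplus L^2(\mu)$, where
either part may be absent, in such a way that
\[
\cS\subseteq\cD=\Big(\bigoplus_iH^\infty\Big)\oplus L^\infty(\mu).
\]
As in \cite{D87}, we first approximate a given operator by one of Toeplitz
type. We write $T_f$ for the Toeplitz operator with symbol $f$.

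\begin{lem}\label{lem:toeplitz}
For each $T\in\cB(\cH)$ there is an operator
$F=(\bigoplus_iT_{f_i})\oplus f_0$, with $f_0\in L^\infty(\mu)$, such that
$\|T-F\|\leq2r_\cS(T)$ and $r_\cS(F)\leq r_\cS(T)$.
\end{lem}

\begin{proof}
For $t>0$ let $\theta_t$ be the inner function $\exp(-t(1+z)/(1-z))$. Fix
a refining sequence of finite partitions that generates the measure algebra
of $\mu$. Let $\varepsilon$ be the random function that takes independent
uniform signs on the sets of the $l$-th partition, and let the $\lambda_i$
be uniform on the circle, independent of each other and of $\varepsilon$.
Define random elements of $\cD$ by
\[
\Theta=\Big(\bigoplus_i\lambda_i\theta_t\Big)\oplus\varepsilon,\qquad
K=\Big(\bigoplus_ik(\lambda_i\theta_t)\Big)\oplus\varepsilon.
\]
If $T_i$ and $T_0$ are the diagonal blocks of $T$, then
\[
\Psi_{t,l}:=\E\,\Theta^*T\Theta
=\Big(\bigoplus_i\theta_t^*T_i\theta_t\Big)\oplus
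\E\,\varepsilon T_0\varepsilon,\qquad
\E\,K^*TK=\sum_{j\geq1}2^{-j}\Psi_{jt,l}.
\]
Also $\E K=0$ and $\E\|(I\pm K)x\|^2=2\|x\|^2$ for every $x$.

Suppose that each $H^2$ component of $y$ is orthogonal to $\theta_sH^2$,
and that $t\geq s$. By \eqref{eq:k} and the identity
$(1+\varepsilon)(1-\varepsilon)=0$, the functional $(I-K)x\otimes(I+K)y$
annihilates $\cD$. Evaluating it at $T$ and taking expectations gives
\begin{equation}\label{eq:avg}
\Big|\Big(\big(T-\sum_j2^{-j}\Psi_{jt,l}\big)x,y\Big)\Big|
\leq2r_\cS(T)\|x\|\|y\|.
\end{equation}
As $s$ varies, such vectors $y$ are dense in $\cH$.

For bounded continuous $g$, let $M(g)$ be the limit of
$(\log R)^{-1}\int_1^Rg(t)\,dt/t$ along a fixed ultrafilter with
$R\to\infty$. This mean is invariant under dilations and translations of
$t$. Apply it weakly to $t\mapsto\Psi_{t,l}$, and let
$F=(\bigoplus F_i)\oplus f_0$ be a weak* cluster point of the resulting
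operators as $l\to\infty$. Then $f_0\in L^\infty(\mu)$. Dilation invariance
and \eqref{eq:avg} give $\|T-F\|\leq2r_\cS(T)$.

Translation invariance gives $\theta_s^*F_i\theta_s=F_i$ for all $s>0$. For
$J=\int_0^\infty e^{-s}\theta_s\,ds=(1-z)/2$, it follows that
$2J^*F_iJ=J^*F_i+F_iJ$. Since $z=1-2J$, this says that $T_z^*F_iT_z=F_i$,
so $F_i$ is a Toeplitz operator.

Each $\Theta$ is an isometry commuting with $\cS$, so
$r_\cS(\Theta^*T\Theta)\leq r_\cS(T)$. As $r_\cS$ is convex and weak* lower
semicontinuous, $r_\cS(F)\leq r_\cS(T)$.
\end{proof}

\begin{thm}\label{thm:single}
If $\cS$ is generated by a single isometry, then $\kappa(\cS)\leq3$.
\end{thm}

\begin{proof}
It suffices to show that $d_\cS(F)\leq r_\cS(F)$ for $F$ as in Lemma
\ref{lem:toeplitz}. Let $\varphi$ be as in \eqref{eq:phi}. There are
integrable functions $g_i$ and $g_0$, whose $L^1$ norms sum to at most $1$,
such that
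\[
\varphi\Big(\big(\bigoplus T_{h_i}\big)\oplus h_0\Big)
=\sum_i\int h_ig_i+\int h_0g_0\,d\mu
\]
for all uniformly bounded symbols $h_i,h_0$. Write $g_0=a_0\overline{b_0}$
with $|a_0|=|b_0|$. Choose $\delta_i>0$ with $\sum\delta_i\leq\delta$, let
$a_i$ be outer with $|a_i|^2=|g_i|+\delta_i$, and put
$b_i=\overline{g_i/a_i}\in L^2$. With $P_+$ the projection onto $H^2$, set
\[
x_N=\Big(\bigoplus z^Na_i\Big)\oplus a_0,\qquad
y_N=\Big(\bigoplus P_+z^Nb_i\Big)\oplus b_0 .
\]
Then $\|x_N\|^2\leq1+\delta$ and $\|y_N\|\leq1$. The functional
$x_N\otimes y_N$ agrees with $\varphi$ on $\cD$, so it annihilates $\cS$.
Since $\sum_i\|(I-P_+)z^Nb_i\|^2\to0$, we have $(Fx_N,y_N)\to\varphi(F)$.
Hence $|\varphi(F)|\leq(1+\delta)^{1/2}r_\cS(F)$, and $\delta$ is
arbitrary.
\end{proof}

\section{Almost Fixed Vectors}

From now on $n\geq2$. In this section we construct the subspace of Fock
space that is responsible for the lower bound $3$. The first two lemmas are
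elementary versions of the randomization phenomenon in \cite{HLSW}.

\begin{lem}\label{lem:design}
For $m\geq2$ there is a random unitary $u$ on $\C^m$, taking finitely many
values, such that for all traceless $f\in M_m$ and all unit vectors $x,y$,
\[
\E\,u^*fu=0\qquad\text{and}\qquad\E|(u^*fux,y)|^2\leq2\|f\|^2/m.
\]
\end{lem}

\begin{proof}
The unitary group acts irreducibly on the traceless matrices by
conjugation. For Haar measure, the Schur orthogonality relations therefore
give the first identity, and bound the second expectation by
$\tr(f^*f)/(m^2-1)\leq2\|f\|^2/m$. Only finitely many moments are involved,
so Carath\'eodory's theorem applies.
\end{proof}

We denote the values of $u$ by $u_\omega$ and their probabilities by
$\mu_\omega$, where $\omega$ ranges over a finite set $\Omega$.

\begin{lem}\label{lem:hide}
Given $N\geq2$, $q\geq1$ and $\epsilon>0$, there are integers $m,d,e$ and
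isometries $V_1,\dots,V_N:\C^m\to\C^d\otimes\C^e$ with mutually orthogonal
ranges such that
\begin{enumerate}
\item $\tr(V_l^*(X\otimes I)V_k)=0$ for $k\neq l$ and $X\in M_d$,
\item for each subspace $\cE_0\subseteq\C^m$ of dimension at most $q$ there
is a unitary $v\in M_d$ with
$\|((v\otimes I)V_k-V_{k+1})|_{\cE_0}\|\leq\epsilon$ for $1\leq k<N$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $m\geq qN$ be a multiple of $N$, and let $P_1,\dots,P_N$ be mutually
orthogonal projections of rank $m/N$ on $\C^m$. Take $\C^e=\ell^2(\Omega)$
and $\C^d=\C^m\otimes\ell^2(\Omega)$, and define
\[
V_kx=\sum_\omega\sqrt{N\mu_\omega}\,
(P_ku_\omega x\otimes\delta_\omega)\otimes\delta_\omega .
\]
By Lemma \ref{lem:design} these are isometries, and their ranges are
orthogonal. If $X_\omega$ are the diagonal blocks of $X$, then the trace in
(1) equals $N\sum\mu_\omega\tr(P_lX_\omega P_k)=0$.

For (2), let $T_k=\sqrt NP_ku|_{\cE_0}$. The matrix entries of
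$T_k^*T_k-I$ have the form $(u^*(NP_k-I)ux,y)$, so
$\E\|T_k^*T_k-I\|^2\leq2q^2N^2/m$. Write $T_k=W_k|T_k|$ with
$W_k:\cE_0\to P_k\C^m$ an isometry. Then
$\|T_k-W_k\|\leq\|T_k^*T_k-I\|$. For each $\omega$, the $W_k$ have
orthogonal ranges, so there is a unitary $v_\omega$ on $\C^m$ with
$v_\omega W_k=W_{k+1}$ for $k<N$. With $v=\bigoplus v_\omega$ and $x$ a
unit vector in $\cE_0$,
\[
\|(v\otimes I)V_kx-V_{k+1}x\|^2=\E\|v_\omega T_kx-T_{k+1}x\|^2
\leq8q^2N^2/m .
\]
It remains to take $m$ large.
\end{proof}

Next we imitate matrices inside $\cA_n$, in the spirit of
\cite{Read,D06}. We regard a row isometry $Z=[Z_1\ \dots\ Z_d]$ as an
operator from $\C^d\otimes\cF_n$ to $\cF_n$, and write
$Z_\zeta=\sum\zeta_aZ_a$ for $\zeta\in\C^d$.

\begin{lem}\label{lem:imitate}
Given $d\geq2$ and $\eta>0$, there is a row isometry $Z$ with $d$
polynomial entries such that, for each unitary $v\in M_d$, there is an
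isometry $B_v\in\cA_n$ with $\|B_vZ-Z(v\otimes I)\|\leq\eta$.
\end{lem}

\begin{proof}
Say that $Z$ implements $v$ within $\eta$ if such an isometry exists. The
errors add when unitaries are multiplied. They are unchanged when $Z$ is
replaced by $Z(I\otimes Y)$, for a polynomial isometry $Y$.

We claim that, for any $Z$ and any unitary $v=I+(\lambda-1)\zeta\zeta^*$
with $\|\zeta\|=|\lambda|=1$, we can choose $Y$ so that $Z(I\otimes Y)$
implements $v$ as accurately as we wish. Let $\zeta'$ be a unit vector
orthogonal to $\zeta$, and put
\[
X=Z_\zeta,\qquad Y=M^{-1/2}\sum_{j=0}^{M-1}X^jZ_{\zeta'} .
\]
The isometries $X^jZ_{\zeta'}$ have orthogonal ranges, so $Y$ is an
isometry and $\|(X-I)Y\|=\sqrt{2/M}$. For $0<a<1$, let $f$ be the
automorphism of the disk with $f(0)=a$ and $f(1)=\lambda$. Then $B=f(X)$ is
an isometry in $\cA_n$. Writing $f-\lambda=(z-1)h$, we have
\[
\|(B-\lambda)Z_\zeta Y\|\leq\|h\|_\infty\sqrt{2/M}.
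\]
Let $Z_0$ be the restriction of $Z$ to $\zeta^\perp\otimes\cF_n$. Since
$Z_0^*X=0$, we have $Z_0^*BZ_0=aI$, and hence $\|(B-I)Z_0\|^2=2-2a$.
Choosing first $a$ close to $1$ and then $M$ large proves the claim.

Every unitary is a product of $d$ unitaries of this form. Start with
$Z_a=L_{1^a2}$, and apply the claim in turn, with accuracy $\eta/(2d)$, to
the factors of each member of a finite $\eta/2$-net in the unitary group.
\end{proof}

\begin{lem}\label{lem:shift}
Given $d,N\geq2$ and $\eta>0$, there are a row isometry $Z$ with $d$
entries and isometries $U,Y$ in $\cA_n$ such that
\begin{enumerate}
\item for each unitary $v\in M_d$ there is an isometry $B\in\cA_n$ with
$\|UBZ-Z(v\otimes Y)\|\leq\eta$,
\item $(UL_wZ_aY^k\vac,Z_bY^k\vac)=0$ for all words $w$, all $a,b$, and
$1\leq k\leq N$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $Z$ and the $B_v$ from Lemma \ref{lem:imitate}, with accuracy
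$\eta'=\eta/(2d+1)$. Let $\lambda=e^{2\pi i/d}$, let $D$ be the diagonal
unitary with $De_a=\lambda^ae_a$, and let $\pi_a$ be a unitary with
$\pi_ae_a=e_1$. Put
\[
C_a=B_{\pi_a}\,\frac1d\sum_{j=1}^d\lambda^{-aj}B_{D^j}.
\]
Then $\sum_aC_a^*C_a=I$ and $\|C_aZ-Z(e_1e_a^*\otimes I)\|\leq2\eta'$. Let
$p$ be the largest degree of an entry of $Z$, choose $\ell>(N+1)p$, and set
\[
U=\sum_aZ_aL_1^\ell C_a,\qquad Y=L_1^\ell Z_1 .
\]
These are isometries, and $\|UZ-Z(I\otimes Y)\|\leq2d\eta'$. So (1) holds
with $B=B_v$.

Each vector $Z_aY^k\vac$ is supported on words with length between $k\ell$
and $k\ell+(k+1)p$. Since $UL_w$ increases length by at least $\ell$, we
get (2).
\end{proof}

In the next theorem $\cA_n$ acts on $\cF_n\otimes\C^e$ by ampliation, and
$P_\cE$ is the projection onto $\cE$.

\begin{thm}\label{thm:key}
Given $q\geq1$ and $0<\epsilon<1$, there are an isometry $U\in\cA_n$, an
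integer $e$, and a non-zero finite-dimensional subspace
$\cE\subseteq\cF_n\otimes\C^e$ such that
\begin{enumerate}
\item $\tr(P_\cE UL_w)=0$ for every word $w$,
\item $\|U^*x\|\geq(1-\epsilon)\|x\|$ for $x\in\cE$,
\item for each subspace $\cE_0\subseteq\cE$ of dimension at most $q$, there
is a contraction $G\in(1-\epsilon)I+U\cA_n$ with
$\|(G+I)|_{\cE_0}\|\leq\epsilon$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose $N$ with $4/\sqrt N\leq\epsilon^2/2$. Take $V_1,\dots,V_N$ from
Lemma \ref{lem:hide} with accuracy $1/N$, and then take $Z,U,Y$ from Lemma
\ref{lem:shift} with $\eta=1/\sqrt N$. Define an isometry
$J_0:\C^m\to\C^d\otimes\C^e\otimes\cF_n$ by
\[
J_0x=N^{-1/2}\sum_{k=1}^NV_kx\otimes Y^k\vac .
\]
Let $J:\C^m\to\cF_n\otimes\C^e$ be the isometry obtained by following $J_0$
with $Z$, acting on the first and third factors. Let $\cE$ be its range.

Let $X_{lk}\in M_d$ have $(b,a)$ entry $(UL_wZ_aY^k\vac,Z_bY^l\vac)$. Then
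\[
\tr(P_\cE UL_w)=\frac1N\sum_{k,l}\tr(V_l^*(X_{lk}\otimes I)V_k).
\]
The terms with $k\neq l$ vanish by Lemma \ref{lem:hide}(1), and $X_{kk}=0$
by Lemma \ref{lem:shift}(2). This proves (1).

Given $\cE_0$, take $v$ from Lemma \ref{lem:hide}(2) for $J^*\cE_0$, and
take the corresponding $B$ from Lemma \ref{lem:shift}(1). For a unit vector
$x\in J^*\cE_0$, the vector $\sqrt N((v\otimes I\otimes Y)J_0x-J_0x)$ is
the sum of two unit vectors and the $N-1$ terms
$((v\otimes I)V_kx-V_{k+1}x)\otimes Y^{k+1}\vac$. Its norm is therefore at
most $3$. Hence
\[
\|(UB-I)|_{\cE_0}\|\leq\eta+3/\sqrt N\leq\epsilon^2/2 .
\]
Since $\|U^*x\|\geq|(x,UBx)|$ for unit vectors $x$, and $\cE_0$ may be any
line in $\cE$, this gives (2).

For (3), put $a=1-\epsilon$ and $G=(aI-UB)(I-aUB)^{-1}$. This is an
isometry in $aI+U\cA_n$, and
\[
G+I=(1+a)(I-aUB)^{-1}(I-UB).
\]
So the norm of $G+I$ on $\cE_0$ is at most
$(2/\epsilon)(\epsilon^2/2)=\epsilon$.
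\end{proof}

\section{Wandering Vectors and Lower Bounds}

\begin{lem}\label{lem:split}
Let $G$ be a contraction and $P_0$ a projection with
$\|(G+I)P_0\|\leq\epsilon\leq1$. Then
$\|G+P_0-P_0^\perp GP_0^\perp\|\leq3\sqrt\epsilon$.
\end{lem}

\begin{proof}
For a unit vector $y$ in the range of $P_0$ we have
$\|G^*y+y\|^2\leq2+2\re(Gy,y)\leq2\epsilon$. Thus
$\|P_0(G+I)\|\leq\sqrt{2\epsilon}$. The operator in question equals
$(G+I)P_0+P_0(G+I)P_0^\perp$.
\end{proof}

\begin{thm}\label{thm:three}
If a free semigroup algebra $\cS$ on $n\geq2$ generators has a wandering
vector, then $\kappa(\cS)\geq3$.
\end{thm}

\begin{proof}
Take $U$ and $\cE$ from Theorem \ref{thm:key} with $q=1$. Using the
wandering vector, identify $\cF_n\otimes\C^e$ with an invariant subspace
for $\cS$. Put
\[
T=U^*((1-\epsilon)I+2P_\cE).
\]
Let $x_1,\dots,x_m$ be an orthonormal basis of $\cE$, and let
$\varphi=\frac1m\sum x_j\otimes U^*x_j$. Then
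$\varphi(S_w)=\frac1m\tr(P_\cE US_w)=0$ for every $w$, so $\varphi$
annihilates $\cS$. Hence
\[
d_\cS(T)\geq\varphi(T)=\frac{3-\epsilon}m\sum_j\|U^*x_j\|^2
\geq(3-\epsilon)(1-\epsilon)^2 .
\]

Now let $x\in\cH$ be a unit vector. Let $\cE_0\subseteq\cE$ be a line
containing $P_\cE x$, let $P_0$ be the projection onto it, and take
$G=(1-\epsilon)I+UA$ from Theorem \ref{thm:key}(3). Since $U^*U=I$,
\[
(T+A)x=U^*(G+2P_0)x .
\]
By Lemma \ref{lem:split}, $G+2P_0$ is within $3\sqrt\epsilon$ of the
contraction $P_0+P_0^\perp GP_0^\perp$. Therefore
$r_\cS(T)\leq1+3\sqrt\epsilon$. The result follows on letting
$\epsilon\to0$.
\end{proof}

Combining this with Theorems \ref{thm:known} and \ref{thm:upper} gives the
following results.

\begin{cor}\label{cor:typeL}
Every type L free semigroup algebra on $n\geq2$ generators has
hyper-reflexivity constant exactly $3$. In particular, $\kappa(\cL_n)=3$.
\end{cor}

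\begin{cor}
A free semigroup algebra $\cS$ on $n\geq2$ generators is a von Neumann
algebra if and only if $\kappa(\cS)\leq2$, and it has a wandering vector if
and only if $\kappa(\cS)\geq3$.
\end{cor}

The gap between $2$ and $3$ cannot be widened.

\begin{thm}\label{thm:two}
For each $n\geq2$, the supremum of $\kappa(\cS)$ over the self-adjoint free
semigroup algebras on $n$ generators is $2$.
\end{thm}

\begin{proof}
Take $V_1,V_2$ from Lemma \ref{lem:hide} with $N=2$ and $q=1$. By Read's
theorem \cite{Read,D06}, $\cB(\ell^2)$ is a free semigroup algebra on $n$
generators, and hence so is its finite ampliation
$\cS=\cB(\ell^2)\otimes I_e$. Regard $\C^d$ as a subspace of $\ell^2$, and
put $T=2V_2V_1^*$. For an orthonormal basis $(f_j)$ of $\C^m$, the
functional $\frac1m\sum V_1f_j\otimes V_2f_j$ annihilates $\cS$, so
$d_\cS(T)\geq2$.

Given a unit vector $x$, choose a unit vector $f$ with $V_1^*x\in\C f$, and
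a unitary $A\in\cS$ with $\|AV_1f-V_2f\|\leq\epsilon$. Since
$Tx=2(x,V_1f)V_2f$,
\[
\|Tx-Ax\|\leq2\epsilon+\|2(x,V_1f)V_1f-x\|=1+2\epsilon .
\]
Thus $\kappa(\cS)\geq2/(1+2\epsilon)$. The upper bound is in Theorem
\ref{thm:upper}.
\end{proof}

\section{Algebras with Constant Greater than Three}

Our examples are direct sums of atomic representations from \cite{DP}. For
$p\geq2$, let $\Lambda_p$ be the set of infinite words $wu_pu_pu_p\cdots$,
where $u_p=1^{p-1}2$ and $w$ is any finite word. On
$\cH_p=\ell^2(\Lambda_p)$ define isometries by $S_ie_\nu=e_{i\nu}$. Let
$P_p$ be the projection onto the span of the $p$ periodic words in
$\Lambda_p$. For $k\geq1$, let $\cS_k$ be the free semigroup algebra
generated by the operators $\bigoplus_pS_i\otimes I_k$ on
$\cH=\bigoplus_p\cH_p\otimes\C^k$.

Let $\nu=uuu\cdots$ be a periodic word in $\Lambda_p$. No other infinite
word has a finite orbit under prefixing by $u$. By the mean ergodic theorem
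for $S_u$, the projection onto $e_\nu\otimes\C^k$ belongs to $\cS_k$. Every
word in $\Lambda_p$ has the form $w\nu$, so $\cS_k$ contains
$\cB(\cH_p)P_p\otimes I_k$. Consequently, the von Neumann algebra generated
by $\cS_k$ and its commutant are
\[
\cW=\bigoplus_p\cB(\cH_p)\otimes I_k,\qquad
\cW'=\bigoplus_pI\otimes M_k,
\]
and $\cW P\subseteq\cS_k$ for $P=\bigoplus P_p\otimes I_k$. If
$\nu\in\Lambda_p$ is not periodic, then $e_\nu$ is a wandering vector whose
cyclic subspace lies in $P_p^\perp\cH_p$.

The next lemma reduces lower bounds for $\kappa(\cS_k)$ to a
finite-dimensional problem. Let $\Omega$ be a finite set, and let
$\cK_i=\bigoplus_{\omega\in\Omega}\C^{d_i}\otimes\C^k$ for $i=1,2$. A
family of projections $Q_\omega\in M_k$ defines a projection
$Q=\bigoplus I\otimes Q_\omega$ on each of these spaces.

\begin{lem}\label{lem:model}
Let $a,b>0$ and $R\geq1$. Suppose that isometries $V_i:\C^m\to\cK_i$ and an
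operator $X:\cK_1\to\cK_2$ satisfy
\begin{enumerate}
\item $XV_1=aV_2$,
\item $\tr(V_2^*YV_1)=0$ for every operator
$Y=\bigoplus Y_\omega\otimes I_k$ from $\cK_1$ to $\cK_2$,
\item $\|QX^*y\|^2+b^2\|V_2^*y\|^2\leq R^2\|y\|^2$ for every $Q$ as above
and every $y\in\cK_2$ with $Qy=0$.
\end{enumerate}
Then $\kappa(\cS_k)\geq R^{-1}(a^2+(b+2)^2)^{1/2}$.
\end{lem}

\begin{proof}
Take $U$ and $\cE$ from Theorem \ref{thm:key} with $q=2\dim\cK_2$. Identify
$\Omega$ with a set of integers $p\geq\max\{2,d_1\dim\cE\}$. For each of
them, embed $\cE\otimes\C^{d_1}$ in $P_p\cH_p$, and identify
$\cF_n\otimes\C^e\otimes\C^{d_2}$ with an invariant subspace in
$P_p^\perp\cH_p$. In this way
\[
\cE\otimes\cK_1\subseteq P\cH,\qquad
\cE\otimes\cK_2\subseteq(\cF_n\otimes\C^e)\otimes\cK_2\subseteq P^\perp\cH .
\]
The algebra $\cA_n$ acts on $(\cF_n\otimes\C^e)\otimes\cK_2$ by ampliation,
and projections in $\cW'$ act on $\cK_1$ and $\cK_2$ as in the statement.
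Let $\Gamma$ be $I\otimes X$ on $\cE\otimes\cK_1$, be $I\otimes bV_2V_2^*$
on $\cE\otimes\cK_2$, and vanish on the orthogonal complement of these
subspaces. With $\Pi$ the projection onto $\cE\otimes\cK_2$, put
\[
T=U^*((1-\epsilon)I+\Pi+\Gamma).
\]

We first bound $r_{\cS_k}(T)$. Let $x$ be a unit vector, and let
$Q\in\cW'$ be the projection onto the closure of $\cW Px$. Its range is
contained in $\cS_k[x]$. Choose $\cE_0\subseteq\cE$ of dimension at most
$q$ so that $\cE_0\otimes\cK_2$ contains $\Pi x$ and $\Gamma x$. The
projection $P_0$ onto $\cE_0\otimes\cK_2$ commutes with $Q$. Take
$G=(1-\epsilon)I+UA$ from Theorem \ref{thm:key}(3), so that
$\|(G+I)P_0\|\leq\epsilon$. Since $Q^\perp GPx=0$ and
$\Pi x=P_0P^\perp x$, Lemma \ref{lem:split} gives
\begin{align*}
\dist(Tx,\cS_k[x])&\leq\|Q^\perp(T+A)x\|
\leq\|Q^\perp(G+P_0)P^\perp x+Q^\perp\Gamma x\|\\
&\leq\|Q^\perp P_0^\perp GP_0^\perp P^\perp x+Q^\perp\Gamma x\|
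+3\sqrt\epsilon .
\end{align*}
The two vectors inside the last norm are orthogonal, and the first has norm
at most $\|(P^\perp-P_0)x\|$. Condition (3) says that the row
$[Q^\perp XQ\ \ bQ^\perp V_2]$ has norm at most $R$. The component of $x$
in $\cE\otimes\cK_1$ is fixed by $Q$, so
$\|Q^\perp\Gamma x\|^2\leq R^2(\|Px\|^2+\|P_0x\|^2)$. Therefore
$r_{\cS_k}(T)\leq R+3\sqrt\epsilon$.

We now bound $d_{\cS_k}(T)$. Let $\zeta_1,\dots,\zeta_M$ be an orthonormal
basis of $\cE\otimes\C^m$, and put $x_j=(I\otimes V_1)\zeta_j$ and
$y_j=(I\otimes V_2)\zeta_j$. Taking a partial trace over $\cE$ and using
(2), we see that $\sum x_j\otimes y_j$ annihilates $\cW$. By Theorem
\ref{thm:key}(1), $\sum(US_wy_j,y_j)=0$ for every word $w$. So for
$s_1,s_2\geq0$ with $s_1^2+s_2^2=1$, the functional
\[
\varphi=\frac1M\sum_j(s_1x_j+s_2y_j)\otimes U^*y_j
\]
satisfies \eqref{eq:phi}. Now $\Gamma x_j=ay_j$, $\Gamma y_j=by_j$, and
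$\sum(UU^*x_j,y_j)=0$ because $UU^*\in\cW$. Hence by Theorem
\ref{thm:key}(2),
\begin{align*}
\varphi(T)&=\big(s_1a+s_2(b+2-\epsilon)\big)\frac1M\sum_j\|U^*y_j\|^2\\
&\geq\big(s_1a+s_2(b+2-\epsilon)\big)(1-\epsilon)^2 .
\end{align*}
Maximize over $s_1,s_2$ and let $\epsilon\to0$.
\end{proof}

\begin{thm}\label{thm:golden}
For each $n\geq2$, the von Neumann algebra generated by $\cS_1$ has abelian
commutant, and $\kappa(\cS_1)=1+\sqrt5$.
\end{thm}

\begin{proof}
The commutant was computed above, so by Theorem \ref{thm:upper} we need
only the lower bound. Let $m$ be even, take $u$ from Lemma
\ref{lem:design}, and let $P_1,P_2$ be complementary projections of rank
$m/2$ on $\C^m$. Take $\cK_1=\cK_2=\bigoplus_\omega\C^m$, and put
\[
V_ix=(\sqrt{2\mu_\omega}\,P_iu_\omega x)_\omega,\qquad
a=1+\frac1{\sqrt5},\qquad b=\frac2{\sqrt5},\qquad X=aV_2V_1^* .
\]
Conditions (1) and (2) of Lemma \ref{lem:model} are clear.

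A projection $Q$ corresponds to a subset of $\Omega$, say of probability
$t$. Applying Lemma \ref{lem:design} to $2P_i-I$ gives
$\|V_i^*QV_i-tI\|\leq\delta$, where $\delta=\sqrt{2/m}$. So the left side
of (3) is at most
\[
(a^2(t+\delta)+b^2)(1-t+\delta)\|y\|^2 .
\]
Since $b^2=2a-a^2$, we have
$(a^2t+b^2)(1-t)=2a(1-t)-a^2(1-t)^2\leq1$. Thus (3) holds with $R\to1$ as
$m\to\infty$. Finally, $a^2+(b+2)^2=6+2\sqrt5=(1+\sqrt5)^2$.
\end{proof}

Doubling the multiplicity makes the constant strictly larger.

\begin{thm}\label{thm:mult2}
For each $n\geq2$, we have $\kappa(\cS_2)>3.2364$.
\end{thm}

\begin{proof}
Put $s=10/7$ and $b=(2s-s^2)^{1/2}=\sqrt{40}/7$. Consider the positive
definite form $g(w,v)=\frac32w^2-2swv+\frac53s^2v^2$ on $\mathbb R^2$, and
put
\[
a=g(1,1)^{1/2}=\Big(\frac{601}{294}\Big)^{1/2},\qquad
\gamma=\frac{3/2-s}a,\qquad\alpha=\frac{5s^2/3-s}a .
\]
Then $\alpha+\gamma=a$ and $0<\alpha<s$. The Cauchy--Schwarz inequality for
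$g$, applied to $(w,v)$ and $(1,1)$, gives
\begin{equation}\label{eq:form}
(\gamma w+\alpha v)^2\leq g(w,v).
\end{equation}

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and define an
isometry $J_0:\C^2\to\C^3\otimes\C^2$ by
$J_0\zeta=3^{-1/2}\sum_je_j\otimes\sigma_j\zeta$. Take $u$ from Lemma
\ref{lem:design} on $\C^m=\C^d\otimes\C^2$, and let
\[
\cK_1=\bigoplus_\omega\C^d\otimes\C^2,\qquad
\cK_2=\bigoplus_\omega\C^d\otimes\C^3\otimes\C^2,\qquad
J=\bigoplus_\omega I\otimes J_0 .
\]
Put
\[
V_1x=(\sqrt{\mu_\omega}\,u_\omega x)_\omega,\qquad V_2=JV_1,\qquad
X=J(\alpha V_1V_1^*+\gamma I).
\]
Condition (1) of Lemma \ref{lem:model} is clear, and (2) holds because the
$\sigma_j$ are traceless.

To check (3), fix $Q$, and split $\cK_1$ into four orthogonal subspaces,
numbered $0$ to $3$. Subspace $0$ consists of the summands with
$Q_\omega=0$, and subspace $3$ of those with $Q_\omega=I$. Subspaces $1$
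and $2$ are the ranges of $Q$ and $Q^\perp$ in the summands where
$Q_\omega$ has rank one. Since $J_0^*(I\otimes c)J_0=(2\tr(c)I-c)/3$ for
$c\in M_2$, the operator $J^*Q^\perp J$ acts on these subspaces as $1$,
$\frac23$, $\frac13$ and $0$ respectively.

Let $Qy=0$, put $w=J^*y$ and $v=V_1V_1^*w$, and denote their components by
$w_j$ and $v_j$. Since $w=(Q^\perp J)^*y$, we have
\[
w_3=0,\qquad\|y\|^2\geq\|w_0\|^2+\tfrac32\|w_1\|^2+3\|w_2\|^2 .
\]
Also $\|V_2^*y\|=\|v\|$ and
$\|QX^*y\|^2=\|\gamma w_1+\alpha v_1\|^2+\alpha^2\|v_3\|^2$. The following
inequalities hold, the second by \eqref{eq:form}:
\begin{align*}
\|w_0\|^2&\geq2s\re(w_0,v_0)-s^2\|v_0\|^2,\\
\tfrac32\|w_1\|^2-\|\gamma w_1+\alpha v_1\|^2
&\geq2s\re(w_1,v_1)-\tfrac53s^2\|v_1\|^2,\\
3\|w_2\|^2&\geq2s\re(w_2,v_2)-\tfrac13s^2\|v_2\|^2,\\
-\alpha^2\|v_3\|^2&\geq-s^2\|v_3\|^2 .
\end{align*}
Adding them and using $(w,v)=\|v\|^2$ gives
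\[
\|y\|^2-\|QX^*y\|^2\geq b^2\|v\|^2
-\tfrac23s^2\big(\|v_1\|^2-\|v_2\|^2\big).
\]

When $Q_\omega$ has rank one, $Q_\omega-Q_\omega^\perp$ is a combination of
the $\sigma_j$ with coefficients in $[-1,1]$. Writing $v=V_1f$, Lemma
\ref{lem:design} therefore gives
\[
\|v_1\|^2-\|v_2\|^2\leq\sum_{j=1}^3\E|(u^*(I\otimes\sigma_j)uf,f)|
\leq3\sqrt{2/m}\,\|y\|^2 .
\]
So (3) holds with $R\to1$ as $m\to\infty$. By Lemma \ref{lem:model},
\[
\kappa(\cS_2)^2\geq\frac{601}{294}+\Big(2+\frac{\sqrt{40}}7\Big)^2
>10.4745>3.2364^2 .\qedhere
\]
\end{proof}

\section{Concluding Remarks}

Davidson and Levene \cite[Propositions 6.8 and 6.9]{DL} showed that the
constant of $\cB(\ell^2)\otimes\C I$, with infinite multiplicity, lies
between $1.03$ and $2$. The lower estimate in the proof of Theorem
\ref{thm:two} works in any multiplicity at least $e$, so this constant is
exactly $2$. In the same way, Corollary \ref{cor:typeL} shows that the
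constant $3$ in Bercovici's general theorem on property $\mathcal X_{0,1}$
\cite{Ber} cannot be improved.

Two questions remain open.

\begin{enumerate}
\item What is the exact supremum of $\kappa(\cS)$ for $n\geq2$?
\item What is the best constant for a single isometry, and in particular
for the unilateral shift?
\end{enumerate}

For the first, Theorems \ref{thm:upper} and \ref{thm:mult2} confine the
answer to an interval of length $0.0004$. In Lemma \ref{lem:random}, the
loss relative to the abelian case arises because the rank of a projection
in $M_k$ cannot always be concentrated tightly enough around $tk$. Theorem
\ref{thm:mult2} shows that some loss is unavoidable, already for $k=2$.

For the second, Theorem \ref{thm:single} gives the upper bound $3$. Our
lower bounds depend on Lemma \ref{lem:imitate}, which has no counterpart in
a commutative algebra, and we do not know whether $3$ is optimal when
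$n=1$.

\end{document}
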